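# Gauge-charge ordering and the finite lifetime of localization in the non-Hermitian lattice gauge theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Conserved charges can localize matter in a translation-invariant lattice gauge theory. For a $\mathbb Z_2$ chain with nonreciprocal hopping, this localization has been reported to survive up to a nonzero critical nonreciprocity. Here we prove that, for the normalized evolution of the full state, the critical value is zero. Nonunitary evolution reweights the charge sectors and orders the charges. For every nonzero nonreciprocity $g$ and coupling $h$, the density of charge domain walls decays exponentially in time, uniformly in the system size. The density imbalance then follows an explicit $1/t$ law that does not depend on $h$. We also find the steady state on a ring and show that it has no volume-law mutual information. At weak nonreciprocity a transition remains, but it occurs in time, on a scale $1/g$. We locate it within a factor $3/2$ for a charge density wave, and exactly for maximally mixed fermions.

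## Introduction

Lattice gauge theories have extensively many local conservation laws. If the initial state is a superposition of charge sectors, the charges act on the matter as a random potential and can localize it [1,2]. This disorder-free localization has been observed on a quantum processor [3].

Non-Hermitian systems have a different mechanism for delocalization. In the Hatano–Nelson model, a localized state survives until the imaginary vector potential $g$ exceeds its inverse localization length [4]. The clean many-fermion ring relaxes to a current-carrying Fermi sea with logarithmic entanglement [5].

Cheng, Yin and Yao combined the two mechanisms in a $\mathbb Z_2$ gauge chain [6]. From small-system dynamics and the Hatano–Nelson criterion, they obtained a localized phase with a nonzero late-time imbalance. Later work has considered Lindblad dynamics of the same gauge chain [7] and non-Hermitian revivals in another gauge model [8]. However, the correspondence with quenched disorder requires constant sector weights, and nonunitary evolution does not preserve them. Guo *et al.* found such a reweighting among particle-number sectors of the clean Hatano–Nelson chain [9]. In a gauge theory the question is harder, because exponentially many disordered sectors compete with two clean ones.

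We settle this competition for the model, quench and normalization of Ref. [6]. The main step is a Peierls-type inequality: each charge domain wall suppresses the weight of a sector exponentially in time, with no prefactor that grows with the system size. This excludes the localized phase even when the thermodynamic limit is taken first. We then use Kotani's theorem to determine how long the insulating regime lasts.

## Results

### Model

We place spinless fermions on a ring of $L$ sites and a spin $\sigma_j$ on each bond $(j,j+1)$. With the hopping scale set to one,

$$
H=-\sum_j\sigma^z_j\big(e^{g}f_j^\dagger f_{j+1}+e^{-g}f_{j+1}^\dagger f_j\big)-h\sum_j\sigma^x_{j-1}\sigma^x_j .\tag{1}
$$

We assume $h\neq0$ and $g>0$; reflection covers $g<0$. There are $N=L/2$ fermions. Unless stated otherwise, $L$ is a multiple of four and the initial fermion state $\psi$ is the charge density wave (CDW) occupying the even sites. As in Ref. [6],

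$$
\Psi(0)=|\!\uparrow\uparrow\cdots\rangle\otimes\psi,\qquad
\Psi(t)=\frac{e^{-iHt}\Psi(0)}{\sqrt{Z(t)}},\qquad Z(t)=\|e^{-iHt}\Psi(0)\|^2 .\tag{2}
$$

The charges $q_j=(-1)^{n_j}\sigma^x_{j-1}\sigma^x_j$ commute with $H$ and obey $\prod_jq_j=(-1)^N$. In sector $q$, the fermions move in the potential $2hq_j$. Let $\psi_q(t)$ be their unnormalized state and $Z_q=\|\psi_q(t)\|^2$. We write $\psi_0$, $Z_0$ and $\langle\cdot\rangle^0_t$ for the ring with $h=0$.

By a local matter observable we mean a fixed polynomial $O$ in the operators $n_j$, $\sigma^z_jf_j^\dagger f_{j+1}$ and their adjoints, on a fixed interval. The duality mapping (see Methods) gives

$$
\langle O\rangle_t=\sum_qp_t(q)\,\frac{\langle\psi_q|O|\psi_q\rangle}{Z_q},\qquad
p_t(q)=\frac{Z_q}{\sum_{q'}Z_{q'}},\qquad Z=2^{1-L}\sum_qZ_q .\tag{3}
$$

Let $D(q)$ count the domain walls, the bonds with $q_j\ne q_{j+1}$. We also set

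$$
\gamma=2\sinh g,\qquad u=4t\sinh g,\qquad \Lambda=2\cosh g+2|h|,\qquad \kappa=\frac{\gamma h^4}{640\Lambda^4}.
$$

Constants $C$ may depend on $g$ and $h$, but never on $L$, $t$ or $q$.

### Absence of the localized phase

Memory of the CDW is measured by the imbalance $\Delta\rho(t)=L^{-1}\sum_j|\langle n_j-n_{j+1}\rangle_t|$.

**Theorem 1.** *For every $g>0$ and $h\ne0$ there is an $L_0$ such that, for all $L\ge L_0$, all $t\ge0$ and every local matter observable $O$,*

$$
\frac{\langle D\rangle_t}{L}\le Ce^{-\kappa t},\qquad
\big|\langle O\rangle_t-\langle O\rangle^0_t\big|\le C_Oe^{-\kappa t/2}.\tag{4}
$$

*In the thermodynamic limit, every limit point of the imbalance satisfies*

$$
\Delta\rho(t)=\left|\int_0^\pi\frac{dk}{\pi}\,\frac{\cos(4t\cosh g\cos k)}{\cosh(4t\sinh g\sin k)}\right|+O(e^{-\kappa t/2})
=\frac{|\cos(4t\cosh g)|}{4t\sinh g}+O(t^{-2}).\tag{5}
$$

*Equation (5) also holds for open chains, and for $L\to\infty$ through arbitrary even lengths.*

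Thus no value of $h$ preserves the imbalance once $g\neq0$, and the critical nonreciprocity is $g_c=0$. Although each charge is conserved, the charges become aligned over distances that grow at least as fast as $e^{\kappa t}$.

### Steady state and quantum mutual information

Sector selection also occurs on small rings and from other initial states. Let $\iota_\pm$ embed a fermion state in the uniform sector $q_j\equiv\pm1$.

**Theorem 2.** *Let $L\ge8$ be a multiple of four, and let $\psi$ be any half-filled occupation-number state. Then*

$$
\Big\|\Psi(t)-\frac{(\iota_++\iota_-)\psi_0(t)}{\sqrt{2Z_0(t)}}\Big\|\to0\tag{6}
$$

*exponentially as $t\to\infty$. In this limit, the mutual information between any degrees of freedom in two disjoint intervals is $O(\ln^2L)$.*

The quantum disentangled liquid of Ref. [6] was identified on open chains by a volume law for the spin mutual information. Theorem 2 excludes this signature from the steady state of the ring.

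### Localization–delocalization transition in time

Consider the current $I=i\sum_j\sigma^z_j(f_j^\dagger f_{j+1}-f_{j+1}^\dagger f_j)$. Since $(H-H^\dagger)/2i=I\sinh g$, its time average per site is

$$
\bar I=\frac1{Lt}\int_0^t\langle I\rangle_s\,ds=\frac{2\ln Z(t)}{uL}.\tag{7}
$$

By the *weak limit* we mean $L\to\infty$, followed by $g\to0$ at fixed $u$ and $h\neq0$. We write $x_+=\max(x,0)$.

**Theorem 3.**

*(a) For the CDW, every limit point of $\bar I$ in the weak limit obeys*

$$
\frac2\pi\Big(1-\frac{3u_0}{2u}\Big)_+\le\bar I\le\frac2\pi\Big(1-\frac{u_0}{u}\Big)_+,\qquad u_0=\pi\ln2 .\tag{8}
$$

*For $u<u_0$, the wall density $\langle D\rangle_t/L$ tends to its initial value $1/2$.*

*(b) If the fermions start maximally mixed at half filling, then in the weak limit*

$$
\frac{\ln Z}{L}\to\big(f(u)-\ln2\big)_+,\qquad f(u)=\int_0^{2\pi}\frac{dk}{2\pi}\ln\cosh\Big(\frac u2\sin k\Big).\tag{9}
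$$

*(c) For the CDW, with no limits taken and for every $h$,*

$$
\frac1t\int_0^t\Delta\rho(s)\,ds\le\frac2L+2.3\sqrt{\frac{\ln(1+u)}{u}}.\tag{10}
$$

At weak nonreciprocity, the CDW therefore starts to conduct at a time between $\pi\ln2/(4g)$ and $3\pi\ln2/(8g)$. For maximally mixed fermions, Eq. (9) has a kink at the unique positive root of $f(u)=\ln2$. This is a first-order dynamical transition, at which the amplification of the clean sectors overtakes the entropy of the disordered ones. Its position does not depend on $h$.

## Discussion

We have shown that nonreciprocal hopping removes the effective disorder of the $\mathbb Z_2$ gauge chain by selecting its uniform charge sectors. In the language of disordered systems, Eq. (3) is an annealed average.

The Hatano–Nelson criterion used in Ref. [6] describes a typical sector. It is relevant when each sector is normalized separately and the results are averaged with equal weights, which is a different protocol from Eq. (2). The real–complex transition of typical sectors likewise does not control the state (2), since those sectors lose their weight.

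Our results have three limitations.

- The constants in Theorem 1 are not optimized. Theorem 3 gives the better estimate of the onset time.
- For the CDW we bracket that time without determining it. We also characterize the earlier regime by its current and charge disorder, not by its imbalance.
- For open chains we take $L\to\infty$ first. The opposite order, where the skin effect spans the sample, is not treated.

An experiment that postselects on the absence of jumps realizes the weights in Eq. (3). It could test the mechanism through the growth of $\langle q_jq_{j+1}\rangle$, which stays zero in an equal-weight average.

## Methods

### Duality mapping and notation

We use the mapping of Refs. [1,6] in the following form. For an allowed $q$ and an occupation state $|n\rangle$, define

$$
\iota_q|n\rangle=\frac1{\sqrt2}\sum_{z=\pm1}\Big|\sigma^x_j=z\prod_{i\le j}q_i(-1)^{n_i},\ 1\le j\le L\Big\rangle\otimes|n\rangle .\tag{11}
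$$

The map $\iota_q$ is an isometry. It gives $2^{(L-1)/2}$ times the projection of $|\!\uparrow\uparrow\cdots\rangle\otimes|n\rangle$ onto sector $q$. Matter observables commute with that projection, so they act with $\sigma^z_j$ replaced by $1$. Also $\sigma^x_{j-1}\sigma^x_j=q_j(1-2n_j)$.

For a matrix $m$, write $\hat m=\sum m_{xy}f_x^\dagger f_y$. Then $H\iota_q=\iota_q(\hat m_q-h\sum_jq_j)$, where

$$
m_q=m_0+V,\qquad m_0=-e^gT-e^{-g}T^\dagger,\qquad T=\sum_j|j\rangle\langle j+1|,\qquad V_j=2hq_j .
$$

This proves Eq. (3). In the uniform sectors, $H$ acts exactly as $\hat m_0$.

Decompose $m_q=X+i\gamma v$, with $X=-\cosh g\,(T+T^\dagger)+V$ and $v=\frac i2(T-T^\dagger)$. Both $\|X\|$ and $\|m_q\|$ are at most $\Lambda$. On $|k\rangle=L^{-1/2}\sum_je^{-ikj}|j\rangle$, the eigenvalues of $v$ and $m_0$ are $\sin k$ and

$$
E_k=-2\cosh g\cos k+i\gamma\sin k=-E_{k+\pi}.
$$

Let $\mathcal K$ be the $N$ lattice momenta in $[0,\pi)$ and $\Pi$ their projector. Put $\Gamma=\gamma\,\mathrm{tr}(\Pi v)=\gamma\cot(\pi/L)$.

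The CDW has orbitals $(|k\rangle+|k+\pi\rangle)/\sqrt2$ with $k\in\mathcal K$. Under $m_0$ they become proportional to $|k\rangle+\beta_k(t)|k+\pi\rangle$, where $\beta_k(t)=e^{2iE_kt}$. Let $P_0$ project onto their span at time $t$. Direct calculation gives

$$
Z_0=e^{2\Gamma t}\prod_{k\in\mathcal K}\frac{1+|\beta_k(t)|^2}{2},\qquad
\langle n_j\rangle^0_t=\frac12+\frac{(-1)^j}{L}\sum_{k\in\mathcal K}\frac{\cos(4t\cosh g\cos k)}{\cosh(u\sin k)}.\tag{12}
$$

We denote the trace norm by $\|\cdot\|_1$, and the action of a matrix $S$ on all $N$ orbitals by $\wedge S$. With $\mathrm{Im}\,m=(m-m^\dagger)/2i$, any $N$-fermion solution of $i\dot\xi=\hat m\xi$ satisfies

$$
\frac{d}{ds}\ln\|\xi\|\le\Phi(m):=\max_P\mathrm{tr}(P\,\mathrm{Im}\,m).
$$

Here $P$ ranges over orthogonal projectors of rank $N$, and $\Phi(m+r)\le\Phi(m)+\|r\|_1$.

For $Q=P-\Pi$, we have $\Pi Q\Pi=-\Pi Q^2\Pi$ and $(1-\Pi)Q(1-\Pi)=(1-\Pi)Q^2(1-\Pi)$. These give the standard Fermi-sea identity

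$$
\gamma\,\mathrm{tr}(Pv)=\Gamma-\mathcal E,\qquad \mathcal E=\gamma\,\mathrm{tr}(|v|Q^2)\ge0 .\tag{13}
$$

### Growth rate in the presence of domain walls

The anti-Hermitian part of $m_q$ does not depend on $q$. We expose the effect of the walls by changing the norm, an idea borrowed from hypocoercivity [10].

**Lemma 1.** *Let $\delta=h^2/(32\Lambda^2)$, and let $L\ge2/\delta$ be even. If $i\dot\xi=(\hat m_q+\hat r(s))\xi$, then*

$$
\|\xi(t)\|\le\|\xi(0)\|\exp\Big[(\Gamma-\kappa D)t+D+2\int_0^t\|r(s)\|_1ds\Big].\tag{14}
$$

*Proof.* Define

$$
A=\sum_j\frac{V_{j+1}-V_j}{4|h|}\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big),\qquad \eta=\frac{|h|\gamma\delta}{10\Lambda^2}.
$$

Then $\|A\|\le2$, $\|A\|_1\le2D$ and $e^{4\eta}\le2$. Taylor's formula gives

$$
\mathrm{Im}(e^{\eta A}m_qe^{-\eta A})=\gamma v+\eta B+R,\qquad B=-i[A,X],\qquad
\|R\|_1\le16\eta^2\Lambda D\le\frac{\eta^2\Lambda^2D}{\gamma\delta}.
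$$

The hopping commutes with $\Pi$, and the imaginary part of $\Pi_{j,j+1}$ is $L^{-1}\cot(\pi/L)\ge1/4$. Hence

$$
\mathrm{tr}(\Pi B)=-i\,\mathrm{tr}(A[V,\Pi])=-8|h|D\,\frac{\cot(\pi/L)}{L}\le-2|h|D .
$$

To control other projectors $P$, let $\chi$ project onto $|\sin k|<\delta$. For every site $x$, $\|\chi|x\rangle\|^2\le\delta+2/L\le2\delta$. Moreover,

$$
\sum_x\|Q(1-\chi)|x\rangle\|^2=\mathrm{tr}\big((1-\chi)Q^2\big)\le\frac{\mathcal E}{\gamma\delta}.
$$

The numbers $d_x=\sum_y|A_{xy}|$ satisfy $\sum d_x=2D$ and $\sum d_x^2\le4D$. Using $\|Q\|\le1$ and the Cauchy–Schwarz inequality,

$$
|\mathrm{tr}(QB)|\le2\Lambda\sum_xd_x\|Q|x\rangle\|\le|h|D+4\Lambda\sqrt{\frac{D\mathcal E}{\gamma\delta}} .
$$

Combining these estimates with Eq. (13) and maximizing over $\mathcal E\geq 0$ yields

$$
\Phi(e^{\eta A}m_qe^{-\eta A})\le\Gamma-\eta|h|D+\frac{5\eta^2\Lambda^2D}{\gamma\delta}=\Gamma-\kappa D .
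$$

Apply the growth bound to $(\wedge e^{\eta A})\xi$. Conjugation increases $\|r\|_1$ by at most a factor $2$. The two changes of norm cost at most $e^{2\eta\|A\|_1}\le e^D$. ∎

### Peierls inequality for the sector weights

Lemma 1 compares $Z_q$ with $e^{2\Gamma t}$, which exceeds $Z_0$ by a factor exponential in $L$. We remove this factor with a time-dependent similarity transformation.

Fix $t$. Let $\mathcal N$ count the fermions outside the range of $P_0$, and put $\phi_q(s)=e^{is\hat V}e^{-is\hat m_q}\psi$.

**Lemma 2.** *There are $\lambda>0$ and $L_0$, depending only on $g$ and $h$, such that for all even $L\ge L_0$, all $q$ and all $t\ge0$,*

$$
\|e^{2\lambda\mathcal N}\phi_q(t)\|^2\le Z_0(t)\,(Ce^{-\kappa t})^{D(q)}.\tag{15}
$$

*Proof.* The generator of $\phi_q$ is $m_0+w(s)$, with $w(s)=e^{isV}m_0e^{-isV}-m_0$. The entries of $w$ vanish except across walls, and $\sum_{x,y}|w_{xy}|\le2\Lambda D$.

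For $0<\lambda\le1$ and $0\le s\le t$, define $S(s)$ on each pair $(|k\rangle,|k+\pi\rangle)$ by

$$
S_k(s)=\frac1{\sqrt{1+|\beta_k(t)|^2}}
\begin{pmatrix}1&-\overline{\beta_k(t)}\,\beta_k(t-s)\\ \beta_k(s)&1\end{pmatrix}
\begin{pmatrix}e^\lambda&0\\0&e^{-\lambda}\end{pmatrix}.
$$

One checks that $\det S_k=1$ and $i\dot S=[m_0,S]$. Therefore $\xi(s)=e^{-is\hat V}(\wedge S(s))^{-1}\phi_q(s)$ satisfies the equation of Lemma 1, with

$$
r=e^{-isV}(S^{-1}wS-w)e^{isV}.
$$

At $s=0$, the first columns of the $S_k$ are proportional to the CDW orbitals. At $s=t$, we have $S(t)=Ue^{\lambda(2\Pi-1)}$, where $U$ is unitary and $U\Pi U^\dagger=P_0$. Together with Eq. (12), these facts give

$$
\|\xi(0)\|=e^{-\lambda N-\Gamma t}\sqrt{Z_0},\qquad
\|\xi(t)\|=e^{-\lambda N}\|e^{2\lambda\mathcal N}\phi_q(t)\| .\tag{16}
$$

It remains to bound $r$. Below, $c$ denotes absolute constants. Since $|\beta_k(t)|\le|\beta_k(s)|\le1$ and $\det S_k=1$,

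$$
\|S_k^{\pm1}(s)-1\|\le c\big(\lambda+|\beta_k(s)|\big).
$$

A site vector has weight $2/L$ in each momentum pair. Using $\sin k\ge2k/\pi$ on $[0,\pi/2]$,

$$
\frac2L\sum_{k\in\mathcal K}|\beta_k(s)|^2=\frac2L\sum_{k\in\mathcal K}e^{-4\gamma s\sin k}\le\frac2L+\frac1{4\gamma s}.
$$

Hence $\|(S^{-1}-1)|x\rangle\|$ and $\|(S^\dagger-1)|y\rangle\|$ are at most $c\,[\lambda+L^{-1/2}+(\gamma s)^{-1/2}]$. Expanding $w=\sum w_{xy}|x\rangle\langle y|$ and using $\|S^{\pm1}\|\le c$, we obtain

$$
4\int_0^t\|r\|_1ds\le c\Lambda D\big(\lambda t+tL^{-1/2}+\sqrt{t/\gamma}\big).
$$

Choose $\lambda$ and $L_0\ge2/\delta$ so that $c\Lambda(\lambda+L_0^{-1/2})\le\kappa/2$. Since $c\Lambda\sqrt{t/\gamma}\le\kappa t/2+C$, the right side is at most $D(\kappa t+C)$. Squaring Eq. (14) and inserting Eq. (16) proves the claim. ∎

### Proof of Theorem 1

The two uniform sectors give $\sum_qZ_q\ge2Z_0$. Also $\sum_qx^{D(q)}\le2(1+x)^L$ for $x\geq0$.

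Let $\mathcal N_q$ be the expectation of $\mathcal N$ in the normalized state $\phi_q(t)$. Jensen's inequality and Lemma 2 yield

$$
\sum_qp_t(q)\,[4\lambda\mathcal N_q+D(q)]
\le\ln\frac{\sum_qe^{D(q)}\|e^{2\lambda\mathcal N}\phi_q(t)\|^2}{\sum_qZ_q}\le CLe^{-\kappa t}.\tag{17}
$$

This proves the first bound in Eq. (4).

The state $\phi_q(t)$ is a Slater determinant, and its projector $P_q$ obeys $\mathrm{tr}(P_q-P_0)^2=2\mathcal N_q$. By Wick's theorem, the expectation of a translate $O_j$ is a fixed polynomial in finitely many entries of $P_q$. Furthermore, $e^{it\hat V}$ commutes with $O_j$ unless the interval supporting $O_j$ contains a wall. The Cauchy–Schwarz inequality then gives

$$
\frac1L\sum_j|\langle O_j\rangle_t-\langle O_j\rangle_t^0|
\le C_O\sum_qp_t(q)\Big(\sqrt{\frac{\mathcal N_q}L}+\frac{D(q)}L\Big)\le C_Oe^{-\kappa t/2}.\tag{18}
$$

Invariance under translation by two sites turns this into the second bound in Eq. (4).

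Equations (12) and (18) give the integral in Eq. (5). Its integrand is symmetric about $\pi/2$, so we work on $[0,\pi/2]$. Replacing the numerator by $\cos(4t\cosh g)$ costs $O\big(t\int_0^\infty k^2e^{-2uk/\pi}dk\big)=O(t^{-2})$. Finally, $\frac2\pi\int_0^{\pi/2}\mathrm{sech}(u\sin k)\,dk=u^{-1}+O(u^{-3})$.

Now allow any even $L$, and allow the chain to be opened by deleting the hopping across the last bond, with or without the adjacent Ising terms. Opening the chain changes $m_q$ by a matrix of bounded trace norm. Including this change in $r$ multiplies the right side of Eq. (15) by $e^{Ct}$.

For the denominator in Eq. (17), take $q_1=(-1)^N$ and $q_j=1$ otherwise. Up to a real constant, its generator is $m_0+b$ with $\|b\|_1\le C$. The vector

$$
e^{-i(t-s)\hat m_0}e^{-is(\hat m_0+\hat b)}\psi
$$

interpolates between the clean and perturbed states. Its generator is $e^{-i(t-s)m_0}be^{i(t-s)m_0}$, which has trace norm at most $Ce^u$. Thus $Z_q\ge Z_0\exp(-Cte^u)$ for this sector.

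Both corrections add only an $L$-independent term to Eq. (17). They disappear from Eq. (18) as $L\to\infty$. ∎

### Proof of Theorem 2

By Schur triangularization, each $N$-fermion eigenvalue of $\hat m_q$ equals $\mathrm{tr}(Pm_q)$, where $P$ projects onto an $N$-dimensional invariant subspace of $m_q$. By Eq. (13), its imaginary part is at most $\Gamma$.

Equality forces $vQ=0$. The subspace then contains every $|k\rangle$ with $0<k<\pi$, and is orthogonal to every $|k'\rangle$ with $\pi<k'<2\pi$. Invariance gives $\langle k'|V|k\rangle=0$ for all such pairs.

Only the Fourier components $0$ and $\pm2\pi/L$ of $q$ can therefore be nonzero, so $q_j=c_0+c_1\cos(2\pi j/L+\alpha)$. If $c_1\ne0$, each value occurs at most twice, which is impossible for a binary sequence with $L>4$. Every nonuniform sector thus has growth rate strictly below $\Gamma$.

The overlap of an occupation state with the Fermi sea $\Pi$ is a nonzero Vandermonde determinant. The uniform sectors therefore attain the rate $\Gamma$, which proves Eq. (6).

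Next let $\Omega$ consist of the sites and bonds $1,\dots,\ell$, with $2\le\ell\le L-2$; shorter intervals or complements have bounded entropy. For each of the four choices $(q,z)=(\pm,\pm)$, the corresponding term of Eq. (11) is a product of isometries on $\Omega$ and its complement. The pair $(q,z)$ can be read off on either side. The four terms are therefore orthogonal on both sides, and the entropy of $\Omega$ in the state (6) is that of the normalized $\psi_0$ plus $2\ln2$.

At late times, $\psi_0$ fills the momenta $0<k<\pi$ and one orbital in the span of $k=0,\pi$. Its correlation matrix has off-diagonal entries $O(1/\mathrm{dist}(x,y))$. The eigenvalues $\nu_i$ of its restriction to $\Omega$ therefore satisfy $\sum_i\nu_i(1-\nu_i)=O(\ln L)$.

The binary entropy of $\nu$ is at most $c\,[\nu(1-\nu)+1/L]\ln L$, so $S_\Omega=O(\ln^2L)$. Any mutual information across this cut is at most $2S_\Omega$. ∎

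### Proof of Theorem 3

We use three published results.

1. **Majorization** [11]. The ordered logarithms of the singular values of a product are majorized by the sum of the corresponding vectors for its factors.
2. **Variational principle** [12]. Let $F$ be continuous on $\{\pm1\}^{\mathbb Z}$. Summing over $L$-periodic sequences, $L^{-1}\ln\sum_q\exp\sum_{j=1}^LF(\mathrm{shift}^jq)$ tends to $\max_\mu[\mathsf s(\mu)+\mu(F)]$. The maximum is over shift-invariant probability measures, and the entropy per site $\mathsf s$ is affine and upper semicontinuous.
3. **Kotani's theorem** [13]. A discrete Schrödinger operator on $\mathbb Z$ whose ergodic potential takes finitely many values and is not periodic almost surely has no absolutely continuous spectrum.

*Lower bounds.* Since $H(-g)=H(g)^\dagger$, the unnormalized states evolved with $g$ and $-g$ have overlap one. The Cauchy–Schwarz inequality and reflection symmetry give $Z\ge1$ for both initial conditions.

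For the CDW, keeping only the uniform sectors and using Eq. (12) gives

$$
\ln Z\ge2\Gamma t-\tfrac32L\ln2,\qquad 2\Gamma t/L\to u/\pi .\tag{19}
$$

Let $s_i$ be the singular values of $e^{-itm_q}$; their product is one. For the mixed state, $Z_q=e_N(s_1^2,\dots,s_L^2)/\binom LN$, where $e_n$ is the elementary symmetric polynomial. Note that $\sum_ne_n=2^L\prod_i\cosh\ln s_i$.

In a uniform sector, $\ln s_k=\frac u2\sin k$. The sequence $e_n$ is then symmetric and log-concave, so $e_N$ is its largest term. It follows that $\liminf L^{-1}\ln Z\ge f(u)-\ln2$. This proves the lower bounds in Eqs. (8) and (9).

*Reduction to a Hermitian problem.* Take $\varphi(x)=|x|$ for the CDW and $\varphi(x)=\ln\cosh x$ for the mixed state. In both cases

$$
\ln Z_q\le\sum_i\varphi(\ln s_i)+\ln(L+1).
$$

For the CDW this follows from $Z_q\le\prod_i\max(1,s_i^2)$. For the mixed state it follows from $\binom LN\ge2^L/(L+1)$. Define $f_\varphi=\int_0^{2\pi}\varphi(\frac u2\sin k)\frac{dk}{2\pi}$, which equals $u/\pi$ and $f(u)$ respectively.

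Let $a=-T-T^\dagger+V$. For any operator $Y$, set $Y_\tau=\tau^{-1}\int_0^\tau e^{ias}Ye^{-ias}ds$. At fixed $\tau$, uniformly in $q$ and $L$,

$$
e^{-i\tau m_q}=e^{-i\tau a}\big(1+\gamma\tau v_\tau+O(g^2)\big).
$$

Split $[0,t]$ into $O(1/g)$ intervals of length $\tau$ and a remainder. Since $\varphi$ is convex and 1-Lipschitz, majorization gives

$$
\ln Z_q\le\mathrm{tr}\,\varphi(uv_\tau/2)+O(g)L+\ln(L+1).
$$

On the infinite chain, put $F_\tau(q)=\langle0|\varphi(uv_\tau/2)|0\rangle$, where $|0\rangle$ is a site vector. Approximating $\varphi$ and the exponentials by polynomials shows that $F_\tau$ is continuous. It also shows that the trace above equals $\sum_jF_\tau(\mathrm{shift}^jq)+o(L)$, uniformly in $q$.

For every real $\theta$ and every $\tau$, the variational principle now gives, in the weak limit,

$$
\limsup\frac1L\ln\sum_qZ_qe^{\theta D(q)}\le\max_\mu\big[\mathsf s(\mu)+\theta\mu(q_0\ne q_1)+\mu(F_\tau)\big].\tag{20}
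$$

The functional $\mathcal T(Y)=\int\langle0|Y|0\rangle\,d\mu$ is a trace on shift-covariant operator families. Hence $\mathcal T\varphi(Y)$ is convex in Hermitian $Y$ and invariant under covariant unitary conjugation. Since $v_{2\tau}=\frac12(v_\tau+e^{ia\tau}v_\tau e^{-ia\tau})$, and $v_\tau$ is an average of conjugates of $v$,

$$
\mu(F_{2\tau})\le\mu(F_\tau)\le f_\varphi .\tag{21}
$$

*Aperiodic charges carry no current.* We claim that $\mu(F_\tau)\to0$ if $\mu$ gives no weight to periodic sequences. The link between conduction and absolutely continuous spectrum is well known [14]; we prove the form needed here.

Let $y=\frac i2(|0\rangle\langle1|-|1\rangle\langle0|)$, whose translates sum to $v$. Covariance gives

$$
\mathcal T|v_\tau|=\int\mathrm{tr}\big(\mathrm{sgn}(v_\tau)\,y_\tau\big)d\mu\le\int\|y_\tau\|_1d\mu .
$$

We have $y=\frac i2[a,\Theta]$, where $\Theta$ projects onto the sites $j\le0$. Integrating in time shows that $\|y_\tau\|\le1/(2\tau)$.

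By Kotani's theorem and ergodic decomposition, the spectrum of $a$ is almost surely purely singular. Fix such a $q$ and $\epsilon>0$. Choose a compact Lebesgue-null set that carries all but $\epsilon^2$ of the spectral measures of the site vectors $|0\rangle$ and $|1\rangle$. It meets only $o(\tau)$ intervals $\Delta$ of a grid with spacing $\epsilon/\tau$.

Let $W$ project onto the span of the vectors $1_\Delta(a)|x\rangle$, for these intervals and $x=0,1$. Then $\|(1-W)e^{ias}|x\rangle\|\le2\epsilon$ for $0\le s\le\tau$. Consequently

$$
\|y_\tau\|_1\le2\epsilon+\frac{\mathrm{rank}\,W}{2\tau}=2\epsilon+o(1).
$$

Since $\|y_\tau\|_1\le1$ and $0\le\varphi(x)\le|x|$, dominated convergence proves the claim.

*Upper bounds.* Along $\tau=2^n$, the brackets in Eq. (20) form a decreasing sequence of upper semicontinuous functions on a compact set. The limit therefore commutes with the maximum.

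Split $\mu$ into its parts on periodic and aperiodic sequences. The periodic part has zero entropy, so by Eq. (21) it contributes at most $f_\varphi+|\theta|$ per unit mass. By the claim, the aperiodic part contributes at most the Ising pressure $\ln(1+e^\theta)$. Thus

$$
\limsup\frac1L\ln\sum_qZ_qe^{\theta D(q)}\le\max\{f_\varphi+|\theta|,\ \ln(1+e^\theta)\}.\tag{22}
$$

Setting $\theta=0$ gives $\limsup L^{-1}\ln Z\le(f_\varphi-\ln2)_+$. This completes Eqs. (8) and (9).

For the CDW with $u<u_0$, the second entry in Eq. (22) is the larger one when $|\theta|$ is small. Jensen's inequality and $Z\ge1$ then give

$$
\limsup\,\theta\langle D\rangle_t/L\le\ln\frac{1+e^\theta}{2}.
$$

Letting $\theta\to0$ from both sides shows that $\langle D\rangle_t/L\to1/2$.

*Part (c).* Let $G$ be the one-body density matrix averaged with the weights (3), and let a bar denote the time average over $[0,t]$. Put $\varepsilon_k=1-G_{kk}+G_{k+\pi,k+\pi}$. Equation (7) reads $\ln Z=2\Gamma t-u\sum_{\mathcal K}\bar\varepsilon_k\sin k$, so Eq. (19) implies

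$$
\frac1L\sum_{k\in\mathcal K}\bar\varepsilon_k\sin k\le\frac{3\ln2}{2u}.
$$

From $0\le G\le1$ we get $|G_{k,k+\pi}|^2\le\min(1/4,\varepsilon_k/2)$. Two-site translation invariance gives $\Delta\rho\le\frac4L\sum_{\mathcal K}|G_{k,k+\pi}|$.

The term $k=0$ contributes at most $2/L$. For the others, $L^{-1}\sum_{0<k<\pi}(\sin k+1/u)^{-1}\le\frac12\ln(1+u)$. The Cauchy–Schwarz inequality yields

$$
\overline{\Delta\rho}\le\frac2L+4\sqrt{\Big(\frac{3\ln2}{4u}+\frac1{8u}\Big)\frac{\ln(1+u)}2},
$$

which implies Eq. (10). ∎

## Data availability

This work is analytical. No numerical data were generated.

## References

1. Smith, A., Knolle, J., Kovrizhin, D. L. & Moessner, R. Disorder-free localization. *Phys. Rev. Lett.* **118**, 266601 (2017).
2. Brenes, M., Dalmonte, M., Heyl, M. & Scardicchio, A. Many-body localization dynamics from gauge invariance. *Phys. Rev. Lett.* **120**, 030601 (2018).
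3. Gyawali, G. *et al.* Observation of disorder-free localization using a (2+1)D lattice gauge theory on a quantum processor. arXiv:2410.06557.
4. Hatano, N. & Nelson, D. R. Localization transitions in non-Hermitian quantum mechanics. *Phys. Rev. Lett.* **77**, 570 (1996).
5. Orito, T. & Imura, K.-I. Entanglement dynamics in the many-body Hatano-Nelson model. arXiv:2308.03078.
6. Cheng, J.-Q., Yin, S. & Yao, D.-X. Dynamical localization transition in the non-Hermitian lattice gauge theory. *Commun. Phys.* **7**, 58 (2024); arXiv:2307.08750.
7. Yang, X., Jiang, X.-P. & Pan, L. Dissipation-enhanced localization in a disorder-free $\mathbb Z_2$ lattice gauge system. arXiv:2509.06642.
8. Bar Lev, Y., Halimeh, J. C. & Lazarides, A. Non-Hermiticity-enhanced quantum revivals in a lattice gauge theory. arXiv:2512.24418.
9. Guo, S., Yin, S., Zhang, S.-X. & Li, Z.-X. Skin effect induced anomalous dynamics from charge-fluctuating initial states. arXiv:2504.21631.
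10. Villani, C. Hypocoercivity. *Mem. Amer. Math. Soc.* **202**, no. 950 (2009).
11. Bhatia, R. *Matrix Analysis* (Springer, 1997).
12. Walters, P. *An Introduction to Ergodic Theory* (Springer, 1982).
13. Kotani, S. Jacobi matrices with random potentials taking finitely many values. *Rev. Math. Phys.* **1**, 129 (1989).
14. Bruneau, L., Jakšić, V., Last, Y. & Pillet, C.-A. Conductance and absolutely continuous spectrum of 1D samples. arXiv:1504.07285.
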